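# Well Orderings and Skolem Functions in the Class of Countable Trees

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Lifsches and Shelah proved that a tree has monadically definable Skolem functions exactly when it is very tame. We ask what must be added to the remaining trees. For countable trees two things suffice: a well ordering of the nodes, and cofinal ω-sequences for that well ordering. Both may be arbitrary, and the uniformizing formula depends neither on them nor on the tree. This extends a theorem of Colcombet and Rabinovich from countable ordinals to all countable trees. In the full binary tree every well ordering suffices by itself, while some choice function does not. We also determine exactly which parameters define Skolem functions in a very tame tree.

## 1. Introduction: Uniformization Relative to a Well Ordering

**Definition 1.1.** A *tree* is a nonempty partial order $(T,<)$ in which the predecessors of each node form a chain. Roots, meets and immediate successors need not exist, and every chain is a tree. The *cone* of $v$ is $T_v=\{x:x\ge v\}$. The tree has *height $\le\omega$* if every node has finitely many predecessors. Unless we say otherwise, "formula" and "definable" refer to monadic second-order logic.

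**Definition 1.2.** A formula $\psi(\bar X,\bar Y)$ *uniformizes* $\varphi(\bar X,\bar Y)$ in a structure if, in that structure, $\psi$ implies $\varphi$ and $\exists\bar Y\varphi$ implies $\exists!\bar Y\psi$. Parameters of $\varphi$ are counted among the inputs $\bar X$. A tree *has Skolem functions* if each formula in $\{<\}$ is uniformized by a formula with parameters.

**Definition 1.3.** Let $\prec$ well order a countable set. A *ladder operator* for $\prec$ is a function $\Omega$ that assigns to every nonempty set $X$ without a last element a cofinal subset of $X$ of order type $\omega$. On other sets its value is $\emptyset$. The language $\{<,\prec,\Omega\}$ has the additional atomic formulas $Y=\Omega(X)$.

The full binary tree has no definable choice function [GuSh], and the trees that have one were classified in [LiSh1]. The main theorem of [LiSh2] says that a tree has Skolem functions if and only if it is *very tame*. Roughly, this means that its splitting is bounded, its branches have bounded finite rank, and it does not embed the binary tree.

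The closest later result is due to Colcombet and Rabinovich [CoRa]: over countable ordinals, every formula can be uniformized with the help of a ladder operator. For the binary tree, Rabinovich [Ra] uniformizes the relations with finite sections. Uniformization without parameters on countable chains is studied in [MiSk]. We prove the following.

**Theorem A.** *From a formula $\varphi$ in $\{<\}$ one can compute a formula in $\{<,\prec,\Omega\}$ that uniformizes $\varphi$ in $(T,<,\prec,\Omega)$ for every countable tree $T$, every well ordering $\prec$ of $T$, and every ladder operator $\Omega$ for $\prec$.*

*For rooted, finitely branching trees of height $\le\omega$, the operator $\Omega$ can be omitted.*

No relation between $<$ and $\prec$ is assumed. The case where they coincide is the theorem of [CoRa]. Theorem A also covers dense chains, trees with dense branches, and the binary tree.

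Its proof yields a sharper form of the classification in [LiSh2].

**Theorem B.** *Let $T$ be a tree of any cardinality and $\bar P$ a finite tuple of subsets of $T$. Every formula can be uniformized in $T$ using only the parameters $\bar P$ if and only if $T$ is very tame and some well ordering of $T$ is definable from $\bar P$.*

By [LiSh1], a tree has a definable choice function exactly when it has a definable well ordering. Nevertheless a choice function cannot replace $\prec$ in Theorem A.

**Theorem C.** *The full binary tree has a choice function $c$ such that some formula in $\{<\}$ is not uniformized by any formula in $\{<,c\}$, even with parameters.*

In §7 we also show that in ZFC one cannot drop countability, omit $\Omega$ at height $\omega+1$, or let $\varphi$ mention $\prec$. We do not settle whether the Skolem functions of finitely many monadic formulas, with no well ordering given, define all the others in the binary tree.

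The top-down assignment of theories in §3 is the method of [LiSh2, §6]. The main new step is in §5. A well ordering cuts a tree into a well-founded family of regions, and in a region that branches infinitely it defines a pairing function. Descriptive set theory then supplies the Skolem functions for that region. An earlier sign of this strength is that every well ordering makes the monadic theory of the binary tree undecidable [CLNW].

## 2. Normal Trees

**Definition 2.1.** A tree $(\Theta,<)$ with a well ordering $\prec$ is *normal* if:

1. $x<y$ implies $x\prec y$;
2. $\Theta$ has a root, and each node has at most three immediate successors;
3. two limit nodes with the same predecessors are equal.

Here a *limit node* is a node other than the root with no immediate predecessor. By (1) and (3), any two nodes of a normal tree have a meet.

**Theorem 2.2.** *Fixed first-order formulas define, in every tree $(T,<)$ with a well ordering $\prec$, an order $<^*$ and five subsets $\bar K$ such that $(T,<^*,\prec)$ is normal. A fixed first-order formula defines $<$ in $(T,<^*,\bar K)$. If $(T,<)$ is rooted, finitely branching and of height $\le\omega$, then $(T,<^*)$ has height $\le\omega$.*

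**Proof.** See the appendix. ♡

**Lemma 2.3.** *From a formula $\varphi(\bar X,\bar Y)$ in $\{<\}$ one can compute a formula $\Phi(<,\bar X,\bar Y)$ of second-order arithmetic that uniformizes $\varphi$ in $(\omega,<)$ for every tree order $<$ on $\omega$.*

**Proof.** Apply 2.2 with the usual order of $\omega$ as $\prec$. By 2.1(1), $(\omega,<^*)$ has height $\le\omega$. Numbering the immediate successors of each node identifies it with an initial subtree of $3^{<\omega}$.

By Rabin's theorem [Rab], $\varphi$ is therefore equivalent to the acceptance, by a tree automaton computed from $\varphi$, of a labelling of $3^{<\omega}$ that is arithmetical in $(<,\bar X,\bar Y)$. Acceptance says that some run satisfies an arithmetical condition on every branch, so it is $\Sigma^1_2$.

By the Kondô–Addison theorem [Mo, §4E], every lightface $\Sigma^1_2$ relation has a lightface $\Sigma^1_2$ uniformization. Applying this to a universal relation makes the passage effective. ♡

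## 3. Composition Theorems

**Definition 3.1.** For a subset $U$ of a tree, let $S(U)$ be the set of nodes of $U$ that lie below some node outside $U$. A nonempty $U$ is a *block* if:

- all nodes of $U$ have the same predecessors outside $U$;
- all nodes of $S(U)$ lie below the same nodes outside $U$.

We write $\mathrm{Th}^n(U;\bar Z)$ for the theory of quantifier depth $n$ of $(U,<,S(U),\bar Z\cap U)$. It belongs to a computable finite set of formally possible theories.

Suppose a block $U$ is partitioned into blocks $U_i$. The *index structure* has the indices as its elements. For $i\ne j$, put $i<j$ if some node of $U_i$ is below some node of $U_j$. A unary predicate marks the $i$ for which $U_i$ meets $S(U)$.

**Theorem 3.2 (composition).** *For each formally possible $n$-theory $t$ one can compute a formula $\theta_t$ such that, for every such partition, $\mathrm{Th}^n(U;\bar Z)=t$ if and only if the index structure satisfies $\theta_t(\langle P_s\rangle_s)$, where $P_s=\{i:\mathrm{Th}^n(U_i;\bar Z)=s\}$.*

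**Proof.** For $x\in U_i$ and $y\in U_j$ with $i\ne j$, we have $x<y$ exactly when $i<j$ and $x\in S(U_i)$. Also, $S(U)$ is the union of the $S(U_i)$ over the marked $i$. So $U$ is a generalized sum of the $U_i$, and the assertion is an instance of [Sh, Theorem 2.4]. ♡

**Definition 3.3.** A *decomposition* of $T$ is a family $\mathcal D$ of blocks such that:

- it contains $T$ and all singletons;
- any two members are nested or disjoint;
- it has no infinite chain under inclusion.

A non-singleton $U\in\mathcal D$ is partitioned by its maximal proper subsets in $\mathcal D$, called its *children*. Given a well ordering $\prec$, we represent each child by its $\prec$-least node. The index structure $\mathcal I(U)$ of this partition then lives on a subset of $U$.

**Lemma 3.4 (gluing).** *Consider a class of expansions of trees, each containing a well ordering $\prec$, in which one formula defines a decomposition. Suppose that from each formula $\chi$ about index structures one can compute a formula of the expanded language, with $U$ as an extra variable, that uniformizes $\chi$ in every $\mathcal I(U)$. Then from each $\varphi$ in $\{<\}$ one can compute a formula of the expanded language that uniformizes $\varphi$ throughout the class.*

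**Proof.** Let $n\ge1$ bound the depth of $\varphi$, and fix $\bar X$ for which $\varphi$ has a solution. Call $t$ *attainable on $U$* if $\mathrm{Th}^n(U;\bar X,\bar Y)=t$ for some $\bar Y$. This is definable. Let $A_s(U)$ be the set of children of $U$ on which $s$ is attainable.

Let $\chi_t(\bar A,\bar P)$ say that $\bar P$ partitions the index set, that $P_s\subseteq A_s$ for all $s$, and that $\theta_t(\bar P)$ holds. If $t$ is attainable on a non-singleton $U$, then $\chi_t(\bar A(U),\bar P)$ has a solution. Let $\bar P(U,t)$ be the solution that the hypothesis selects.

Define an attainable theory $\tau(U)$ for each $U\in\mathcal D$, from the top down. Let $\tau(T)$ be the first attainable theory that implies $\varphi$. For a child $V$ of $U$, let $\tau(V)$ be the $s$ with $V\in P_s(U,\tau(U))$.

The theories $\tau(\{x\})$ determine a tuple $\bar Y$. By 3.2 and well-founded induction, $\mathrm{Th}^n(U;\bar X,\bar Y)=\tau(U)$ for all $U$. Hence $\varphi(\bar X,\bar Y)$ holds.

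It remains to code $\tau$ by sets. For a non-singleton $U$, let $\operatorname{rep}(U)$ be the $\prec$-least node of $U$ outside the child that contains $\min_\prec U$. This node is the least one in its own child, so it is the least node of any smaller member of $\mathcal D$ containing it. Since $\operatorname{rep}(V)\ne\min_\prec V$ for every $V$, the map $\operatorname{rep}$ is injective.

Thus a finite-valued function on $\mathcal D$ is coded by a fixed number of sets. The uniformizing formula says that some such function obeys the recursion for $\tau$, and that $\bar Y$ is read off from it. ♡

## 4. Countable Ordinals

**Fact 4.1.** *Formulas can be uniformized, effectively and uniformly, in finite linearly ordered structures and in $(\omega,<)$.*

**Proof.** In a finite structure take the lexicographically least solution. The case of $\omega$ is due to Siefkes [Si]. Take a Büchi automaton for $\varphi$, and regard the output as part of the run. Starting from the initial position, repeatedly extend the run to its next accepting state by the shortest, and then lexicographically least, segment that still has an accepting continuation. The resulting run is accepting and definable. ♡

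**Definition 4.2.** Let $(A,\prec)$ be a countable well ordering with a ladder operator, and put a formal point $\infty$ above it. Let $\beta\in A\cup\{\infty\}$ be other than the least element. If $\beta$ has an immediate predecessor, let $C_\beta$ consist of that predecessor. Otherwise let $C_\beta=\Omega(\{\alpha:\alpha\prec\beta\})$.

The *walk* to $y\in A$, in the sense of Todorčević [To], is given by
$$\beta_0=\infty,\qquad \beta_{k+1}=\min\{\gamma\in C_{\beta_k}:\gamma\succeq y\}\quad\text{as long as }\beta_k\succ y .$$
It is finite and ends at $y$. Its set of terms is definable from $y$, as the least set closed under this rule.

The next proposition is the theorem of [CoRa]. We prove it in the uniform form that we need.

**Proposition 4.3.** *From each formula in $\{\prec\}$ one can compute a formula in $\{\prec,\Omega\}$ that uniformizes it in every countable well ordering with a ladder operator.*

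**Proof.** Let $U_\beta$ be the set of $y$ whose walk passes through $\beta$, so that $U_\infty=A$. If $\gamma$ occurs in the walk to $y$, then the walk to $\gamma$ is an initial part of that walk. So $\gamma$ has a unique preceding term $\beta$, and
$$U_\gamma=\{y\in U_\beta: y\prec\beta\text{ and }\gamma\text{ is the least element of }C_\beta\text{ that is }\succeq y\}.$$
By induction along the walk, $U_\gamma$ is an interval with last element $\gamma$. Moreover, $U_\beta\setminus\{\beta\}$ is a union of consecutive intervals $U_\gamma$ with $\gamma\in C_\beta$.

The sets $U_\beta$, the nonempty sets $U_\beta\setminus\{\beta\}$ and the singletons therefore form a definable decomposition. Its index structures are chains of type $\le\omega$. Apply 4.1 and 3.4. ♡

**Lemma 4.4.** *A fixed formula of full second-order logic defines an ordering of type $\omega$ on every countably infinite $(A,\prec,\Omega)$.*

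**Proof.** Assign to $y$ the finite sequence of natural numbers that records the position of each $\beta_{k+1}$ in $C_{\beta_k}$. This map is injective. Order the sequences by length plus sum, and then lexicographically. Second-order logic on an infinite set interprets arithmetic, so the induced order on $A$ is definable. ♡

## 5. Regions and Cells

In this section $(\Theta,<,\prec)$ is normal.

**Definition 5.1.** Let $h(v)$ be the initial segment of $\prec$ generated by the cone $\Theta_v$. If $u\le v$ then $h(u)\supseteq h(v)$.

A node $r$ is a *head* if $h(r)\ne h(u)$ for all $u<r$. Its *region* is
$$R=R_r=\{v\ge r:h(v)=h(r)\}.$$
The minimal nodes of $\Theta_r\setminus R$ are heads. Initial segments of $\prec$ are well ordered by inclusion, so every chain contains only finitely many heads.

Fix a head $r$. Call $b\in R$ *branching* if it has at least two immediate successors in $R$. Let $E$ be the set of immediate successors in $R$ of branching nodes. Let $I=I_r$ consist of $r$, the nodes of $E$, and all limit nodes below which $E$ is cofinal.

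The set $I$ is closed under limits along chains. Hence each $x\in\Theta_r$ has a largest node $i\in I$ with $i\le x$. The nodes $x$ with a given $i$ form the *cell* $Z_i$.

For $v\in R$, the *twig* $W_v$ consists of $v$ and the cones of those immediate successors of $v$ that lie outside $R$.

**Fact 5.2.**

1. *Each $Z_i\cap R$ is a chain.*
2. *$I$ is a normal tree, and $E$ is the set of its nodes that have an immediate predecessor in $I$. If $i$ is not a leaf of $I$, then $Z_i\cap R$ ends in a branching node $b$, and the immediate successors of $i$ in $I$ are those of $b$ in $R$.*
3. *If $i\notin R$, then $i$ is a head and $Z_i=\Theta_i$. If $i\in R$, then $Z_i$ is partitioned into the twigs $W_v$ for $v\in Z_i\cap R$ and at most one cone of a head, which lies above all of $Z_i\cap R$.*

**Proof.** (1) The meet of two incomparable nodes of $R$ is branching, so they lie in different cells.

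(2) A minimal node of $I$ above $i$ belongs to $E$, and its predecessor in $\Theta$ is a branching node $b\in Z_i$. Every node of $R$ above $b$ is at or above a node of $E$ that follows $b$, so $b$ ends $Z_i\cap R$. The set $I$ is cofinal below each of its limit nodes, so 2.1(3) passes to $I$.

(3) No node of $I$ lies strictly above a node of $\Theta_r\setminus R$. If $i\notin R$, then $i$ is minimal in $\Theta_r\setminus R$, and the first assertion follows.

Now let $i\in R$, and let $s$ be minimal in $Z_i\setminus R$. Then $\Theta_s\subseteq Z_i$. If $s$ has an immediate predecessor $v$, then $\Theta_s\subseteq W_v$. Otherwise 2.1(3) shows that $s$ lies above the whole chain $Z_i\cap R$, and that there is only one such $s$. ♡

**Lemma 5.3.** *The cones of heads, the cells, the twigs and the singletons form a decomposition, defined by a fixed formula in $\{<,\prec\}$. Each index structure is finite, or a chain ordered by $\prec$, or one of the trees $I_r$, in each case with a unary predicate.*

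**Proof.** All these sets are convex and have a least node. For a cone, $S$ is empty. For a twig $W_v$, it is contained in $\{v\}$. For a cell $Z_i$, it is empty if $i$ is a leaf of $I$. Otherwise it is $Z_i\cap R$, and the outside nodes above any member of it are exactly the nodes in the cones of the immediate successors of $i$ in $I$. So all these sets are blocks.

Starting from $\Theta$, the family is obtained by repeating three partitions:

- a cone of a head into cells, indexed by $I_r$;
- a cell into twigs and at most one cone, indexed by a chain;
- a twig into a singleton and at most three cones.

Partitions with a single part are skipped. The value of $h$ strictly decreases from one head to the next, and only finitely many heads lie below a node. Hence there is no infinite chain of members. ♡

**Lemma 5.4 (pairing).** *There is a fixed formula $\pi(x,y,z,r,\bar P)$ in $\{<,\prec\}$ with the following property. If $\Theta$ is countable and $I_r$ is infinite, then for some $\bar P$ it defines the graph of a bijection $I_r\times I_r\to I_r$.*

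**Proof.** Let $J$ be the set of non-leaves of $I$. It is infinite. Two distinct immediate successors in $I$ of a node of $J$ have disjoint cones, each generating $h(r)$. So $h(r)$ has no last element. Below, "definable" means definable by a fixed formula from a fixed number of parameters.

*Step 1. Every enumeration $b_0,b_1,\dots$ of $J$ is definable, as an ordering.*

We choose an immediate successor $e_n$ of $b_n$ in $I$, and a node $p_n\ge e_n$ of $\Theta$, so that the segments $[e_n,p_n]$ are pairwise disjoint and $p_0\prec p_1\prec\cdots$.

Suppose this is done for all $k<n$. An earlier segment that contains an immediate successor of $b_n$ in $I$ also contains $b_n$. At most one earlier segment contains $b_n$, and it contains at most one of these successors. So we can choose $e_n$ outside all earlier segments.

Start with $e=e_n$. While some $e_k$ with $k<n$ lies above $e$, take a minimal one, and replace $e$ by an immediate successor of $b_k$ in $I$ other than $e_k$. The segment $[e_n,e]$ still contains no earlier $e_j$, and fewer of them lie above $e$. So the process ends.

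Since $e\in E$, we have $h(e)=h(r)$. We can therefore choose $p_n\ge e$ that is $\prec$-larger than all earlier $p_k$. If two segments of a tree meet, then one contains the lower end of the other. Hence $[e_n,p_n]$ misses the earlier segments.

Put $L=\{e_n:n<\omega\}$ and $P=\{p_n:n<\omega\}$. Then $e_n$ is the largest node of $L$ that is $\le p_n$. So the map $b_n\mapsto p_n$ is definable from $L$ and $P$, and $m<n$ if and only if $p_m\prec p_n$.

*Step 2. Every injection $f:J\to J$ is definable.*

The graph of $f$ has degree at most two. Colour $J$ with three colours so that $x$ and $f(x)$ get different colours whenever $f(x)\ne x$. For $x$ of one colour and not fixed by $f$, the pairs $\{x,f(x)\}$ are disjoint. So some enumeration of $J$ lists each such $f(x)$ immediately after $x$. Three enumerations, the colouring and the set of fixed points define $f$.

*Step 3. Some pairing function on $J$ is definable.*

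Identify $J$ with $\omega\times\omega$. By Step 2 the two unit shifts are definable, and hence so are "same row" and "same column". A bijection $d$ from $J$ onto the diagonal is also definable. Let $\langle x,y\rangle$ be the point in the row of $d(x)$ and the column of $d(y)$.

*Step 4. Passing from $J$ to $I$.*

List the leaves of $I$, if any, as $\ell_0,\ell_1,\dots$. Let $a_n$ be the least node of $I$ that is $\le\ell_n$ and is not $\le\ell_k$ for any $k<n$. The $a_n$ are distinct, and $a_0=r$.

For $n>0$ we have $a_n\in E$. Otherwise $a_n$ would be a limit node of $I$ with all its predecessors below a single earlier leaf, and 2.1(3) would put $a_n$ itself at or below that leaf.

Also, $a_n$ is the largest node of $\{a_k\}_k$ that is $\le\ell_n$. So $\ell_n\mapsto a_n$ is definable.

Send $\ell_0$ to $r$, each other $\ell_n$ to the immediate predecessor of $a_n$ in $I$, and each node of $J$ to itself. This map $I\to J$ is definable and at most five-to-one. With a colouring that separates its fibres, Step 3 turns it into a definable injection $g:I\to J$.

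Every ternary relation on $I$ is now coded by the set of all $\langle\langle g(x),g(y)\rangle,g(z)\rangle$ for $(x,y,z)$ in the relation. In particular this holds for the graph of a pairing function on $I$. ♡

## 6. Skolem Functions for Countable and Very Tame Trees

**Theorem 6.1.** *Theorem A holds.*

**Proof.** By 2.2, $\varphi$ translates into a formula about a normal tree on the same set, with the five definable sets $\bar K$ as extra inputs. So we may assume that the tree is normal. We apply 3.4 to the decomposition of 5.3. Its three kinds of index structure can be told apart by a formula.

Finite index structures are handled by 4.1. Chains ordered by $\prec$ are handled by 4.3, since $\Omega$ restricts to a ladder operator on any subset.

Let $I=I_r$ be infinite, and let $\chi$ be a formula about $I$. Treat the unary predicate as an input. Lemma 4.4 gives a second-order definable bijection between $I$ and $\omega$. Transporting the formula of 2.3 along it, we obtain a second-order formula $\Psi$ that uniformizes $\chi$ in $(I,<,\prec,\Omega)$.

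Given a pairing function on $I$, relations on $I$ are coded by subsets of $I$, and $\Psi$ becomes a monadic formula $\Psi^\pi$. By 5.4, $\Psi$ is equivalent to
$$\exists\bar P\,\big[\pi(\cdot,\cdot,\cdot,r,\bar P)\text{ is a pairing function on }I_r\ \wedge\ \Psi^\pi\big].$$
The truth of $\Psi^\pi$ does not depend on which pairing function is used. So this formula uniformizes $\chi$, and the hypothesis of 3.4 is verified. All the translations are effective.

Finally, suppose the original tree is rooted, finitely branching and of height $\le\omega$. Then the normal tree has height $\le\omega$. The index chains have type $\le\omega$, so 4.1 replaces 4.3. Each $I_r$ has finite levels, so ordering it by level and then by $\prec$ replaces 4.4. These were the only uses of $\Omega$. ♡

**Corollary 6.2.**

1. *Let $M$ be any countable structure with a definable well ordering $\prec$. All formulas about all trees definable on the domain of $M$ can be uniformized in $M$ if and only if the single formula "$Y$ is a $\prec$-cofinal subset of $X$ of type $\omega$" can.*
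2. *In a countable tree, any well ordering of type less than $\omega^\omega$ suffices to uniformize all formulas in $\{<\}$.*

**Proof.** (1) Sufficiency is Theorem A. Necessity holds because $\prec$ is itself a tree order.

(2) A ladder operator is definable on a well ordering of type less than $\omega^k$. Given $X$ without a last element, let $X^{(0)}=X$, and let $X^{(j+1)}$ consist of the limit elements of $(X^{(j)},\prec)$. Take the last $j<k$ for which $X^{(j)}$ is cofinal in $X$. The elements of $X^{(j)}$ above all of $X^{(j+1)}$ form a cofinal $\omega$-sequence. ♡

For Theorem B we use three results of [LiSh2].

- **(L1)** A tree has Skolem functions if and only if it is very tame (Theorem 6.7).
- **(L2)** A very tame tree has a well ordering definable with parameters (Theorem 2.7).
- **(L3)** If formulas $\psi_m$ with parameters define ladder operators on the ordinals $\omega^m$, then their depths or their numbers of parameters are unbounded (Proposition 5.2).

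**Theorem 6.3.** *Theorem B holds.*

**Proof.** Suppose $\bar P$ suffices for all formulas. By (L1) and (L2), $T$ is very tame and some formula $\theta(x,y,\bar Q)$ defines a well ordering for suitable $\bar Q$. Uniformizing "$\theta(\cdot,\cdot,\bar Q)$ is a well ordering" defines such a $\bar Q$ from $\bar P$.

Conversely, let $T$ be very tame and let $\prec$ be definable from $\bar P$. Pass to the normal tree $\Theta$ of 2.2. Both $<$ and $\prec$ are definable in $(T,<^*,\bar K,\bar P)$.

*Every region is a chain.* Otherwise there are disjoint cones with $h(e)=h(e')$. Choose
$$x_0\prec y_0\prec x_1\prec y_1\prec\cdots,\qquad x_j\in\Theta_e,\ y_j\in\Theta_{e'}.$$
Let $n$ bound the depth of the definition of $\prec$. For some $i<j$ we have $\mathrm{Th}^n(\Theta_e;\bar K,\bar P,\{x_i\})=\mathrm{Th}^n(\Theta_e;\bar K,\bar P,\{x_j\})$. Apply 3.2 to $\Theta_e$ and its complement. Then $x_i\prec y_i$ implies $x_j\prec y_i$, a contradiction.

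*For some $k$, every region has type less than $\omega^k$.* Otherwise, for every $m$, some region $R_r$ has an initial segment $C$ of type $\omega^m$. By (L1), a fixed formula $\psi(X,Y)$ with parameters uniformizes "$Y$ is a $\prec$-cofinal subset of $X$ of type $\omega$". Translate $\psi$ to $\Theta$.

Partition $\Theta$ into $\Theta\setminus\Theta_r$, the twigs $W_v$ for $v\in C$, and the cone above $C$, omitting empty parts. For $X,Y\subseteq C$, the theory of $W_v$ is determined by its theory with the parameters and $\{v\}$, together with whether $v\in X$ and whether $v\in Y$. The other two blocks do not meet $X$ or $Y$.

By 3.2, on subsets of $C$ the formula $\psi$ is equivalent to a formula about the chain $C$ whose depth and number of parameters are bounded independently of $m$. This contradicts (L3).

Thus every $I_r$ is a singleton. The index structures in 5.3 are finite or are chains of type less than $\omega^k$. On these chains a ladder operator is definable, as in 6.2(2). Now 4.1, 4.3 and 3.4 uniformize every formula using only $\bar P$. Neither 2.2, 3.4 nor 5.3 requires countability. ♡

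## 7. Insufficiency of Weaker Hypotheses

Let $\Delta=2^{<\omega}$. A *subtree with root $u$* is a subset of $\Delta_u$ that contains $u$ and is closed downward in $\Delta_u$. A *skeleton* of a subtree $X$ is a set $Y\subseteq X$ that contains at most one child of each node, and all but finitely many nodes of each infinite branch of $X$. Call $X$ *thin* if it has a skeleton. Skeletons, and their non-uniformizability in the pure language, are from [BiSk].

**Definition 7.1.** Given a relation on tuples of subsets of $\Delta$, call two tuples of subsets of $\Delta_w$ *equivalent* if exchanging them never changes the truth value, whatever the sets are outside $\Delta_w$. The relation is *narrow* if the number of classes is bounded independently of $w$.

The atomic relations of $\Delta$, with any parameters, are narrow. Boolean combinations preserve narrowness. So does an existential set quantifier, since the class of a tuple is determined by the set of classes of its extensions. Hence every relation definable from narrow relations is narrow.

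**Lemma 7.2.** *$\Delta$ has a choice function $c$ for which the relation $Y=\{c(X)\}$ is narrow.*

**Proof.** We construct values $\lambda(w,A)\in\mathbb Z/2$, for $A\subseteq\Delta_w$, with $\lambda(w,\emptyset)=0$ and
$$\lambda(w,A)=\lambda(w0,A\cap\Delta_{w0})+\lambda(w1,A\cap\Delta_{w1}).\tag{$*$}$$

For $A\ne\emptyset$, the *search* from $(w,A)$ starts at $w$ and acts as follows at a node $u$.

- If $u\in A$, it stops.
- Otherwise, if $A$ meets just one of $\Delta_{u0},\Delta_{u1}$, it moves to that child.
- Otherwise it moves to $ui$, where $i=\lambda(u,A\cap\Delta_u)$.

We also require that every search stops.

By Zorn's lemma, take a maximal partial function with these properties whose domain is closed under passing to children. Suppose $(w,A)$ is outside the domain, and let
$$N=\{u\ge w:(u,A\cap\Delta_u)\text{ is outside the domain}\}.$$
This is a subtree, and $A$ meets the cone of each of its nodes. It has no leaf, since $(*)$ would extend $\lambda$ to a leaf.

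No cone of $N$ is a single infinite path. On such a path $(*)$ has two complementary solutions. If $A$ meets infinitely many cones beside the path, then one solution points into infinitely many of them. If not, then $A$ contains infinitely many nodes of the path. In either case some solution makes every search stop or leave $N$, contrary to maximality.

So every infinite path in $N$ contains infinitely many *splitting* nodes, meaning nodes with both children in $N$. A solution of $(*)$ on $N$ is given by free bits: the value at $w$, and the value at one child of each splitting node. We fix finitely many bits at a time, so that for each $u\in N$ in turn the search from $u$ stops or leaves $N$.

Follow that search, fixing bits as needed. Unless it stops or leaves $N$, it eventually passes from a splitting node $z$ to a child $z'$, with no bit at or above $z$ yet fixed. Choose $x\in A\cap\Delta_{z'}$. On the path from $z'$ to $x$, let $y$ be the first node that equals $x$, is splitting, or is the last node of $N$ on that path.

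The value at $y$ is the value at $z'$ plus a known constant. So, if $y\ne x$, we can use the bit at $z$ to make it point towards $x$. The search then stops, leaves $N$, or passes from the splitting node $y$ towards $x$. In the last case repeat with the same $x$. This ends after finitely many rounds.

We have extended $\lambda$ to $N$, a contradiction. So $\lambda$ is total.

Let $c(X)$ be the node where the search from the root stops. The truth of $Y=\{c(X)\}$ depends on the parts of $X$ and $Y$ in $\Delta_w$ only through the following data: whether each is empty, the bit $\lambda(w,X\cap\Delta_w)$, and whether $Y\cap\Delta_w$ is the singleton of the node found by the search from $w$. So the relation is narrow. ♡

**Lemma 7.3.** *No narrow relation uniformizes "$X$ is a subtree and $Y$ is a skeleton of $X$".*

**Proof.** Suppose one does. Let $\eta(x,X)$ say that $x0$ belongs to the skeleton selected for $X$. For $A,A'\subseteq\Delta_w$, put $A\equiv_wA'$ if
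$$\eta(x,Z\cup A)\iff\eta(x,Z\cup A')\qquad\text{for all }x\notin\Delta_w\text{ and }Z\subseteq\Delta\setminus\Delta_w .$$
Let $H_w$ be the set of classes of thin subtrees with root $w$. Since $\eta$ is narrow, $|H_w|$ is bounded.

A *context from $u$ to $w$*, where $u<w$, is a set $C\subseteq\Delta_u\setminus\Delta_w$ such that $C\cup\{w\}$ is a thin subtree with root $u$. It induces a map $H_w\to H_u$ by $A\mapsto C\cup A$. Its *rank* is the size of the image.

The least rank of a context starting in $\Delta_v$ is bounded and nondecreasing in $v$. Choose $v$ where it takes its largest value $\rho$. Then no context starting in $\Delta_v$ has rank less than $\rho$. Prefixing a path shows that every $u\ge v$ starts a context of rank $\rho$.

Fix a context $C_0$ from $v$ of rank $\rho$, with image $K$. Its composite with any further context again has image $K$. List $K$ as $s_0,s_1,\dots$, repeating each element infinitely often. Let $Z$ be the set of predecessors of $v$.

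Suppose $C_k$ is a context from $v$ to $w$ with image $K$. For $i=0,1$, choose a context $D_i$ from $wi$ of rank $\rho$, with image $K_i$. For $a\in K_0$ and $b\in K_1$, with thin representatives $A$ and $B$, let $g(a,b)$ be the class of $C_k\cup\{w\}\cup A\cup B$.

For fixed $b$, the image of $g(\cdot,b)$ is that of the context $C_k\cup\{w\}\cup B\cup D_0$, namely $K$. So $g(\cdot,b)$ is a bijection $K_0\to K$. Likewise $g(a,\cdot)$ is a bijection $K_1\to K$.

Choose $a,b$ with $g(a,b)=s_k$, and put
$$C_{k+1}=\begin{cases}C_k\cup\{w\}\cup A\cup D_1&\text{if }\eta(w,\,Z\cup C_k\cup\{w\}\cup A\cup B),\\ C_k\cup\{w\}\cup B\cup D_0&\text{otherwise.}\end{cases}$$

The set $X=Z\cup\bigcup_kC_k$ consists of one infinite branch with thin subtrees attached to it. So $X$ is thin, and the class $s$ of $X\cap\Delta_v$ belongs to $K$. Let $Y$ be the skeleton selected for $X$.

Consider a stage with $s_k=s$. In the first case, $X\cap\Delta_{w1}$ has its class in $K_1$, and injectivity of $g(a,\cdot)$ forces this class to be $b$. Hence $\eta(w,X)$ holds, so $w0\in Y$ and $w1\notin Y$. In the second case the same argument gives $w0\notin Y$.

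Either way, the node after $w$ on the main branch is outside $Y$. This happens infinitely often, a contradiction. ♡

**Theorem 7.4.** *Theorem C holds.*

**Proof.** Take $c$ from 7.2. Every relation definable from $<$, $c$ and parameters is narrow. Apply 7.3. ♡

Every chain in $\Delta$ without a last node is already an $\omega$-sequence. So adding to $c$ the predicate of [CoRa], for the chains of the tree, does not help.

**Proposition 7.5.** *Each of the following is consistent with ZFC. Here uniformizing formulas have no parameters.*

1. *For some countable, finitely branching tree of height $\omega+1$ with a well ordering $\prec$, a formula in $\{<\}$ is not uniformized by any formula in $\{<,\prec\}$.*
2. *For some $\Omega$ choosing cofinal subsets of least order type, a formula in $\{<\}$ cannot be uniformized in $(\omega_1,<,\Omega)$.*
3. *For the length-lexicographic order $\prec$ on $\Delta$, a formula in $\{<,\prec\}$ cannot be uniformized in $(\Delta,<,\prec)$.*

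**Proof.** We use the standard fact that, after homogeneous forcing, a subset of the ground model that is definable from ground-model parameters belongs to the ground model.

(1) Take the ground-model tree $2^{\le\omega}$ with any well ordering, and collapse its cardinality to $\omega$ by finite conditions. A new real gives a maximal chain without a last node. No such chain lies in the ground model, so none is definable.

(2) Fix $\Omega$ on bounded sets in the ground model, and let it be the identity on unbounded sets. Take a stationary, co-stationary $X\subseteq\omega_1$. Force with the closed bounded subsets of $X$ under end extension. This adds a club inside $X$ and no new countable sequences [BHK]. Any two conditions have extensions with the same maximum, below which the forcings are isomorphic, so the homogeneity argument applies. No club inside $X$ lies in the ground model. Hence "$Y$ is a club contained in $X$" cannot be uniformized.

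(3) Here $I_r=\Delta$ for the root $r$. By 5.4, the structure defines second-order arithmetic on its own domain. After adding a Cohen real to $L$, the formula "$Y$ is not constructible" has solutions but no definable one. ♡

## Appendix

We prove Theorem 2.2. Describing a general tree by its paths and their points of attachment is a familiar device; see [LiSh1] and [Cou]. Here the description must be canonical in $\prec$.

*Step 1. A forest with ordered siblings.*

Let $m(y)$ be the $\prec$-least node that is $\ge y$. Then $m(y)\preceq y$ and $m(m(y))=m(y)$, and $y\le y'$ implies $m(y)\preceq m(y')$. Call the values of $m$ *leaders*. For a leader $a$, the set $P(a)=m^{-1}(a)$ is a convex chain with last node $a$.

Put $a\sqsubset y$ if $a\ne y$ and $a=m(u)$ for some $u\le y$. This implies $a\prec y$. If $a\sqsubset y$, then the $\sqsubset$-predecessors of $a$ are exactly those of $y$ that are $\prec a$. To see this, take $u\le y$ with $m(u)=a$. The nodes $\le a$ are comparable with $u$, and $m$ is constant on $[u,a]$.

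So $\sqsubset$ is a tree order contained in $\prec$. A non-leader $y$ is a leaf of it, with parent $m(y)$.

Call two nodes *siblings* if they have the same $\sqsubset$-predecessors. Order the children $z$ of a leader $a$ by inclusion of the sets $\{u\in P(a):u\le z\}$. In a tie, put the non-leader first if there is one, and order the leaders by $\prec$. Order sibling sets without a parent by $\prec$.

For $y\in P(a)$ and $y'\ne a$ we claim that
$$y<y'\iff y<z\text{ for some child }z\text{ of }a\text{ with }z\sqsubseteq y'.$$
If $y<y'$, then $a\sqsubset y'$, so a child $z\sqsubseteq y'$ of $a$ exists. Now let $z$ be any such child. If $z=y'$ there is nothing to prove. Otherwise $z=m(u)$ for some $u\le y'$. Either of $y<y'$ and $y<z$ makes $y$ comparable with $u$. Since $m(y)=a\prec z=m(u)$, this gives $y<u$, and hence both inequalities. The claim follows.

For a non-leader $y\in P(a)$ we have $y<a$. For a child $z$ of $a$, we have $y<z$ exactly when $y$ precedes $z$ in the sibling order.

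Consequently $<$ is first-order definable from $\sqsubset$, the sibling orders, the set of leaders, and the set of nodes that are $>$ their $\sqsubset$-parent.

*Step 2. Replacing each sibling set by a search tree.*

For a node $y$, let $F(y)$ be the largest interval of its sibling order in which $y$ is $\prec$-least. Put $y\trianglelefteq z$ if $z\in F(y)$. Two of these intervals are nested whenever they meet. So $\trianglelefteq$ is a tree order contained in $\preceq$.

Each of the following intervals, if nonempty, equals $F(z)$ for its $\prec$-least node $z$:

- a whole sibling set;
- either side of $F(y)\setminus\{y\}$;
- the intersection of the $F(y)$ along a $\trianglelefteq$-chain without a last node.

Thus each sibling set has a $\trianglelefteq$-root. Each node has at most a *left* and a *right* immediate successor, and limit nodes are unique.

Define
$$y\le^*y'\iff y\trianglelefteq z\sqsubseteq y'\text{ for some }z .$$
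The nodes $\le^*y'$ form the concatenation of the chains $\{y:y\trianglelefteq z\}$, taken over all $z\sqsubseteq y'$. So $\le^*$ is a rooted tree order contained in $\preceq$. The immediate successors of $y$ are its left and right successors and its *down* successor, which is the $\trianglelefteq$-root of its set of $\sqsubset$-children.

We have $y\sqsubset y'$ exactly when the down successor of $y$ exists and is $\le^*y'$. A limit node of $<^*$ is either a limit node within one sibling set, or the root of a sibling set whose $\sqsubset$-predecessors have no last element. Its $<^*$-predecessors determine which case holds and which sibling set is involved. Hence limit nodes are unique, and $(T,<^*,\prec)$ is normal.

Let $\bar K$ consist of the two sets from Step 1 and the sets of left, right and down successors. The down successors define $\sqsubset$. Two siblings are compared at their $\trianglelefteq$-meet, using the left and right successors. By Step 1, we recover $<$. All the definitions used are first-order.

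Finally, suppose $(T,<)$ is rooted, finitely branching and of height $\le\omega$. Then each $P(a)$ is finite, and only finitely many paths are attached to it. So all sibling sets are finite. Each node also has finitely many $\sqsubset$-predecessors, and therefore $<^*$ has height $\le\omega$. ♡

## References

[BHK] J. Baumgartner, L. Harrington, E. Kleinberg, Adding a closed unbounded set, *J. Symbolic Logic* 41 (1976).

[BiSk] M. Bilkowski, M. Skrzypczak, Unambiguity and uniformization problems on infinite trees, *CSL 2013*.

[CLNW] A. Carayol, C. Löding, D. Niwiński, I. Walukiewicz, Choice functions and well-orderings over the infinite binary tree, *Cent. Eur. J. Math.* 8 (2010).

[CoRa] T. Colcombet, A. Rabinovich, The uniformisation of monadic second-order logic over countable ordinals, *LICS 2026*, LIPIcs 380, 30:1–30:24.

[Cou] B. Courcelle, Algebraic and logical descriptions of generalized trees, *Log. Methods Comput. Sci.* 13 (2017).

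[GuSh] Y. Gurevich, S. Shelah, Rabin's uniformization problem, *J. Symbolic Logic* 48 (1983).

[LiSh1] S. Lifsches, S. Shelah, Uniformization, choice functions and well orders in the class of trees, *J. Symbolic Logic* 61 (1996).

[LiSh2] S. Lifsches, S. Shelah, Uniformization and Skolem functions in the class of trees, *J. Symbolic Logic* 63 (1998). Numbering follows arXiv:math/9412231.

[MiSk] V. Michielini, M. Skrzypczak, Regular choice functions and uniformisations for countable domains, *MFCS 2020*.

[Mo] Y. Moschovakis, *Descriptive Set Theory*, 2nd ed., AMS, 2009.

[Ra] A. Rabinovich, On uniformization in the full binary tree, *MFCS 2022*.

[Rab] M. Rabin, Decidability of second-order theories and automata on infinite trees, *Trans. Amer. Math. Soc.* 141 (1969).

[Sh] S. Shelah, The monadic theory of order, *Ann. of Math.* 102 (1975).

[Si] D. Siefkes, The recursive sets in certain monadic second order fragments of arithmetic, *Arch. Math. Logik* 17 (1975).

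[To] S. Todorčević, Partitioning pairs of countable ordinals, *Acta Math.* 159 (1987).
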